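\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{The circumference of apparent horizons in Robinson-Trautman spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a sharp hoop inequality for the past apparent horizon of every asymptotically flat vacuum Robinson-Trautman spacetime of positive mass, with no symmetry or smallness assumption. At each retarded time, the Birkhoff invariant and the mean circumference of the horizon are at most $4\pi\sqrt{MM_{AH}}\le 4\pi M$, where $M$ is the Bondi rest mass and $M_{AH}$ the apparent horizon mass. This strengthens the Penrose inequality, and bounds the gap between the Bondi and horizon masses from below by the distortion of the horizon. The main step is a sharpening of Onofri's inequality in which total mean curvature replaces area. With a negative cosmological constant, the hoop inequality for the Birkhoff invariant holds on the whole branch of small black holes and has counterexamples of every sufficiently large mass.
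\end{abstract}

\maketitle

\section{Introduction}

A basic question about an apparent horizon is how large it can be when the total mass is given. Penrose \cite{penrose} proposed to measure its size by the area $A$, and conjectured that $M_{AH}=\sqrt{A/16\pi}$ cannot exceed the total mass. Thorne \cite{thorne} proposed a circumference, to be compared with $4\pi$ times the mass. Gibbons \cite{gibbons} made the second proposal precise by means of the Birkhoff invariant
\begin{equation}
\beta=\inf_f\,\sup_t\ \mathrm{length}\{f=t\},
\end{equation}
where $f$ runs over the smooth functions on the horizon with exactly two critical points. Thus $\beta$ is the length of the shortest hoop that can be slipped over the horizon. It is an upper bound for the length $\ell$ of the shortest closed geodesic.

The two proposals have fared differently. A proof of the Penrose inequality for the Bondi mass, for a general class of hyperboloidal data, has recently been announced \cite{openai}. Gibbons' inequality holds for collapsing null shells \cite{gibbons}, but Mantoulidis and Schoen \cite{ms} showed that it is false in general, even with $\ell$ in place of $\beta$. A hoop inequality therefore carries information that the Penrose inequality does not, and can only hold for special classes of spacetimes.

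We consider the radiating class of Robinson and Trautman (RT) \cite{rt}. Let $g_0$ be the metric of the unit sphere, $\Delta_0$ its Laplacian and $\langle\cdot\rangle$ the average over it. With cosmological constant $\Lambda$, the line element is
\begin{align}
ds^2={}&\Big(\lambda-\frac{2m_0}{r}+2r\frac{\dot K}{K}-\frac{\Lambda}{3}r^2\Big)du^2\nonumber\\
&+2\,du\,dr-r^2K^2g_0 .
\end{align}
Here $m_0>0$ is a constant, $K(u,x)$ is smooth and positive, and $x$ is a unit vector. The vacuum equations are
\begin{equation}
\lambda=K^{-2}(1-\Delta_0\ln K),\qquad 12m_0K\dot K=\Delta_0\lambda .
\end{equation}
Every smooth positive initial value of $K$ evolves for all later $u$ and tends to a solution with constant $\lambda$, which is a possibly boosted Schwarzschild black hole \cite{chru}. The Bondi mass, momentum and rest mass are
\begin{gather}
M_B=m_0\langle K^3\rangle,\qquad \mathbf P=m_0\langle K^3x\rangle,\nonumber\\
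M=\sqrt{M_B^2-|\mathbf P|^2},
\end{gather}
and we write $M_B=M\cosh\gamma$. As in Ref.~\cite{bs}, these definitions are kept when $\Lambda\ne0$.

For $\Lambda=0$, Tod \cite{tod} proved that each hypersurface of constant $u$ contains a unique past apparent horizon and that $M_{AH}\le M_B$. Chow and Lun \cite{cl} showed that its area decreases. De Oliveira, Rodrigues and Dami\~ao Soares \cite{ors} followed both masses numerically for axisymmetric data, and identified the gap $M_B/M_{AH}=\cosh\gamma$ left in the final state. Bakas and Skenderis \cite{bs} extended Tod's inequality to $\Lambda<0$. They also conjectured, and gave evidence for, a hoop inequality between the Bondi mass and the circumference of the past horizon. With Gibbons' choice of circumference, the inequality saturated by the stationary solutions is
\begin{equation}
F\Big(\frac{\beta}{2\pi}\Big)\le 2M,\qquad F(R)=R-\frac{\Lambda}{3}R^3 .
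\label{hoop}
\end{equation}
For $\Lambda\le0$, the weaker statement with $\ell$ follows from the Penrose inequality whenever $\ell^2\le\pi A$. This covers horizons with an antipodal isometry \cite{pu,gibbons} or with sufficiently pinched curvature \cite{abhs}. To our knowledge (\ref{hoop}) has remained open for general data, even when $\Lambda=0$.

Here we prove (\ref{hoop}) for $\Lambda=0$ in a stronger form, which contains Tod's inequality and extends the mass gap of Ref.~\cite{ors} to an inequality valid at every instant. For $\Lambda<0$ we prove (\ref{hoop}) for small black holes and disprove it for large ones.

The plan is the following. Section II reduces the problem to the geometry of the horizon and proves the geometric inequality on which the results rest. Section III derives the bounds by the Bondi mass and constructs the counterexamples. Section IV discusses what remains open.

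\section{Bounding the apparent horizon using conformal deformations}

A past apparent horizon is a surface $r=V(u,x)>0$, at fixed $u$, whose ingoing null expansion vanishes. This is the Penrose-Tod equation \cite{tod,ps},
\begin{equation}
\Delta_0\ln V-\lambda K^2+\Big(\frac{2m_0}{V}+\frac{\Lambda}{3}V^2\Big)K^2=0,
\label{pt}
\end{equation}
which has exactly one solution if $\Lambda\le0$. The horizon has the metric $h=e^{2\sigma}g_0$, with $e^\sigma=VK$. In terms of its Gaussian curvature $\kappa=e^{-2\sigma}(1-\Delta_0\sigma)$, Eq.~(\ref{pt}) becomes
\begin{equation}
\kappa-\frac{\Lambda}{3}=\frac{2m_0}{V^3}.
\label{curv}
\end{equation}
As in the proofs of the Penrose inequality \cite{tod,bs}, we use this to express the mass through $\sigma$:
\begin{align}
2M_B&=\frac1{4\pi}\int e^\sigma\Big(\kappa-\frac\Lambda3\Big)dA\nonumber\\
&=\big\langle e^\sigma(1+|\nabla_0\sigma|^2)\big\rangle-\frac\Lambda3\langle e^{3\sigma}\rangle .
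\label{mass}
\end{align}
Conversely, any $\sigma$ with $\kappa>\Lambda/3$ describes the initial horizon of an RT spacetime. It suffices to define $V$ by (\ref{curv}) and put $K=e^\sigma/V$.

Conformal maps of the sphere act on $(M_B,\mathbf P)$ as Lorentz transformations and replace $h$ by an isometric metric. We may therefore assume $M_B=M$ when convenient.

We attach three radii to $h$. The first is the areal radius $R_A=\sqrt{A/4\pi}=2M_{AH}$.

The second is defined when $\kappa>0$, which by (\ref{curv}) is automatic for $\Lambda\ge0$. By the solution of Weyl's problem, $h$ is then the metric of the boundary of a smooth convex body $\Omega\subset\mathbb R^3$. The body is unique up to congruence, and varies continuously along a smooth family of such metrics \cite{nirenberg}. Let $X$ be the position vector, $H$ the mean of the principal curvatures, and $p(n)=\max_\Omega X\cdot n$ the support function. We put
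\begin{equation}
R_H=\frac1{4\pi}\int H\,dA=\langle p\rangle .
\end{equation}
Minkowski's inequality states that $R_A\le R_H$ \cite{schneider}.

Let $\mathcal C(n)$ be the perimeter of the shadow of $\Omega$ in the direction $n$. By Cauchy's formula, the \emph{mean circumference} $\bar{\mathcal C}=\langle\mathcal C\rangle$ equals $2\pi R_H$. The level curves of $X\cdot n$ are convex and project into the shadow, so $\beta\le\mathcal C(n)$. Averaging gives the inequality of \'Alvarez Paiva \cite{ap,gibbons},
\begin{equation}
\beta\le\bar{\mathcal C}=2\pi R_H .
\label{paiva}
\end{equation}

The third radius is the exponential of the Liouville action,
\begin{equation}
\ln R_L=\langle\sigma\rangle+\tfrac12D(\sigma),\quad D(f)=\frac1{4\pi}\int|\nabla f|^2dA .
\end{equation}
The Dirichlet integral $D$ is the same for all conformally related metrics. It is known that $R_L$ depends only on the isometry class of $h$, and Onofri's inequality states that
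\begin{equation}
R_A\le R_L ,
\label{onofri}
\end{equation}
with equality exactly for round metrics \cite{onofri,ops}. The aim of this section is to place $R_H$ between these two radii.

\begin{theorem}
Let $h$ be a smooth metric on the sphere.

(a) If $\kappa>0$, then $R_H\le R_L$, with equality only if $h$ is round.

(b) Whatever the sign of $\kappa$, $\beta\le2\pi R_L$.
\end{theorem}

We deform $h$ repeatedly, each time making the new Gaussian curvature follow the old mean curvature. The model for this is the Ricci iteration, with which Rubinstein proved (\ref{onofri}) \cite{rubinstein}. For $\kappa>0$ introduce the probability measures
\begin{equation}
d\mu=\frac{\kappa\,dA}{4\pi},\qquad d\nu=\frac{H\,dA}{4\pi R_H},\qquad d\alpha=\frac{dA}{A}.
\end{equation}
An integration by parts and Jensen's inequality give, respectively,
\begin{align}
\ln R_L(e^{2f}h)&=\ln R_L(h)+\int f\,d\mu+\tfrac12D(f),\label{varL}\\
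\ln R_A(e^{2f}h)&\ge\ln R_A(h)+\int f\,d\alpha .\label{varA}
\end{align}

The first step is the corresponding statement for $R_H$. It uses the theorem of Shi and Tam \cite{st}: if a compact three-manifold of nonnegative scalar curvature is bounded by a sphere of positive Gaussian curvature and positive mean curvature $\tilde H$, then $\int\tilde H\,dA$ is at most $4\pi R_H$ of the boundary metric. For conformal deformations of such interiors see also Ref.~\cite{mm}.

\begin{lemma}
If $h$ and $e^{2f}h$ both have positive curvature, then
\begin{equation}
\ln R_H(e^{2f}h)\ge\ln R_H(h)+\int f\,d\nu .
\label{varH}
\end{equation}
\end{lemma}

\pf Put $h_t=e^{2tf}h$. The form $\kappa_t\,dA_t=(\kappa-t\Delta_hf)\,dA$ is affine in $t$, so it is positive on an open interval containing $[0,1]$. On this interval $\phi(t)=\ln R_H(h_t)$ is continuous.

Fix $t$ and let $\Omega_t$ be the corresponding convex body. Let $w>0$ be the harmonic function in $\Omega_t$ with boundary value $e^{sf/2}$. The Euclidean metric multiplied by $w^4$ has zero scalar curvature and induces $h_{t+s}$ on the boundary. The mean curvature of the boundary is $\tilde H=w^{-3}(H_tw+2\partial_nw)$, with $n$ the outward normal. It is positive for small $|s|$, because $w\to1$ in $C^1$ as $s\to0$. The Shi-Tam theorem gives
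\[
4\pi R_H(h_{t+s})\ge\int H_t\,e^{sf}dA_t+2\int_{\Omega_t}|\nabla w|^2 .
\]
Dropping the last term and using Jensen's inequality, we find for small $|s|$
\begin{equation}
\phi(t+s)\ge\phi(t)+s\int f\,d\nu_t .
\label{support}
\end{equation}

This forces $\phi$ to be convex. Otherwise its excess over some chord would have a positive maximum. At the leftmost point where the maximum is attained, (\ref{support}) makes the excess locally constant, a contradiction. For a convex function a local supporting line is a global one, so (\ref{support}) holds with $t=0$ and $s=1$.\epf

The second step prevents the bodies from collapsing.

\begin{lemma}
If $\kappa>0$ and $R_H=1$, then $\Omega$ has diameter at most $4$, and
\begin{equation}
\ln R_L\ge\ln R_A+\frac1{8R_A^2}-\frac12\ln128 .
\label{coer}
\end{equation}
\end{lemma}

\pf A segment of length $d$ has $\langle p\rangle=d/4$, and $\langle p\rangle$ increases under inclusion. This bounds the diameter.

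Choose the origin so that $\int X\,d\mu=0$, and choose $n$ with $p(n)\ge1$. The cap $\Omega\cap\{X\cdot n\ge1/2\}$ contains the copy of $\Omega$ shrunk by the factor $1/8$ towards the point where $X\cdot n=p(n)$. The boundary of the cap therefore has area at least $A/64$. Its flat face is no larger than its curved part. Hence $X\cdot n\ge1/2$ on a part of $\partial\Omega$ of area at least $A/128$.

Take $f=k\,X\cdot n$ with $k>0$, so that $\int f\,d\mu=0$ and $D(f)\le k^2R_A^2$. Applying (\ref{onofri}) to $e^{2f}h$ and using (\ref{varL}),
\[
\ln R_A+\tfrac12k-\tfrac12\ln128\le\ln R_L+\tfrac12k^2R_A^2 .
\]
The choice $k=1/(2R_A^2)$ gives (\ref{coer}).\epf

The third step identifies the limit of the deformations. Since it is not known in advance to be smooth, we recall some facts about an arbitrary compact convex set $\Omega$ \cite{schneider}. Consider the pairs $(X,n)$ formed by a boundary point and an outward unit normal there. For a Borel set $B$ of pairs, the points $X+tn$ with $0<t\le\tau$ fill the volume
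\begin{equation}
\tau\,\Theta_2(B)+\tau^2\,\Theta_1(B)+\tfrac13\tau^3\,\Theta_0(B).
\label{steiner}
\end{equation}
This defines the support measures $\Theta_i$. Their images $C_i$ under $(X,n)\mapsto X$ are the curvature measures. For a smooth body, $C_0$, $C_1$ and $C_2$ are $\kappa\,dA$, $H\,dA$ and $dA$. We use three known properties.

(P1) The measures are weakly continuous under Hausdorff convergence of convex sets.

(P2) The total masses of $\Theta_0,\Theta_1,\Theta_2$ are $4\pi$, $4\pi R_H$, $4\pi R_A^2$. The integrals of $X\cdot n$ against them are $4\pi R_H$, $4\pi R_A^2$, $4\pi R_V^3$, where $4\pi R_V^3/3$ is the volume. Moreover $R_V\le R_A\le R_H$.

(P3) If $\Omega$ has interior points, $C_2$ is the area measure of $\partial\Omega$. At almost every boundary point the normal is unique and the principal curvatures $0\le k_1\le k_2$ exist. The absolutely continuous parts of $C_0$ and $C_1$ have densities $k_1k_2$ and $(k_1+k_2)/2$ \cite{hug}.

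Characterizations of the ball by curvature measures go back to Schneider \cite{schneider79}. We prove the version needed here.

\begin{lemma}
If $C_2\neq0$ and $C_0=aC_1+bC_2$ with constants $a,b>0$, then $R_A=R_H$.
\end{lemma}

\pf If $\Omega$ were planar, its relative interior would have $C_2>0$ and $C_0=0$. So $\Omega$ has interior points. By (P3), almost everywhere $k_1k_2=a(k_1+k_2)/2+b$, and hence $k_1>a/2$.

Fix any pair $(X,n)$. Use coordinates $(y,z)\in\mathbb R^2\times\mathbb R$ with origin $X$ and with the $z$ axis along $-n$. The lower boundary of $\Omega$ is the graph of a convex function $v\ge0$ on the shadow of $\Omega$, with $v(0)=0$. At almost every point its Hessian satisfies
\[
\nabla^2v\ge k_1\sqrt{1+|\nabla v|^2}\,(I+\nabla v\otimes\nabla v)\ge\tfrac a2I .
\]
The distributional Hessian of a convex function is the pointwise Hessian plus a nonnegative singular measure \cite{eg}. Thus $v-a|y|^2/4$ is convex in the interior of the shadow. On a segment from $0$ to an interior point, $v$ is continuous and is smallest at $0$. It follows that $v(y)\ge a|y|^2/4$. Therefore $\Omega$ lies in the solid paraboloid $z\ge a|y|^2/4$.

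We now use the representation of the $\Theta_i$ on a parallel surface (compare Ref.~\cite{zahle}). The points $X+n$ form a convex surface of class $C^{1,1}$, with principal curvatures $0\le q_1\le q_2\le1$ almost everywhere. At each of its points it is enclosed and touched by the parallel surface of one of the paraboloids. Hence $q_1\ge a/(2+a)$, that is,
\begin{equation}
q_1\ge\tfrac a2(1-q_1).
\label{edge}
\end{equation}
The map $(X+n,t)\mapsto X+tn$ has Jacobian $\prod_i(1-q_i+tq_i)$. By (\ref{steiner}), the densities of $\Theta_0,\Theta_1,\Theta_2$ on the parallel surface are
\[
q_1q_2,\qquad \tfrac12(q_1+q_2)-q_1q_2,\qquad(1-q_1)(1-q_2).
\]

Put $\Xi=\Theta_0-a\Theta_1-b\Theta_2$. By hypothesis its image under $(X,n)\mapsto X$ is zero. Over the points with a single normal, $n$ is a continuous function of $X$, so $\Xi$ vanishes there. The remaining points have zero area. Over them $\Theta_2=0$, and so $q_2=1$ almost everywhere. The density of $\Xi$ is then $q_1-a(1-q_1)/2$, which is nonnegative by (\ref{edge}). Since $\Xi$ has total mass zero, $\Xi=0$.

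Integrating $1$ and $X\cdot n$ against $\Xi$, we obtain from (P2)
\[
1=aR_H+bR_A^2,\qquad R_H=aR_A^2+bR_V^3 .
\]
Hence $a(R_H^2-R_A^2)+b(R_HR_A^2-R_V^3)=0$. Both terms are nonnegative, so both vanish.\epf

\noindent\textit{Proof of Theorem 1(a).} Fix $0<\epsilon<1$ and consider the scale invariant quantity
\begin{equation}
G=(1-\epsilon)\ln R_H+\epsilon\ln R_A-\ln R_L .
\end{equation}
Let $h_0$ be $h$ rescaled to have $R_H=1$. Given $h_j$, solve
\begin{equation}
-\frac1{4\pi}\Delta_{h_j}f_j\,dA_j=(1-\epsilon)\,d\nu_j+\epsilon\,d\alpha_j-d\mu_j .
\label{iter}
\end{equation}
A smooth solution exists because the right side is smooth and has integral zero. The metric $h_{j+1}=e^{2f_j}h_j$ has $\mu_{j+1}=(1-\epsilon)\nu_j+\epsilon\alpha_j$, so its curvature is positive. We fix the additive constant in $f_j$ by $R_H(h_{j+1})=1$.

The integral of $f_j$ against (\ref{iter}) is $D(f_j)$. Hence (\ref{varL}), (\ref{varA}) and (\ref{varH}) give
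\begin{equation}
G(h_{j+1})-G(h_j)\ge\tfrac12D(f_j).
\label{mono}
\end{equation}
On the other hand $0<R_A(h_j)\le1$, and by Lemma 2
\[
G(h_j)\le-(1-\epsilon)\ln R_A(h_j)-\frac1{8R_A(h_j)^2}+\frac12\ln128 .
\]
The right side is bounded above and tends to $-\infty$ as $R_A\to0$. Therefore $D(f_j)\to0$, and $R_A(h_j)$ stays away from zero.

The bodies $\Omega_j$ have diameter at most $4$. By Blaschke's selection theorem, after translations a subsequence converges to a compact convex set $\Omega$. Let $\Phi$ be a smooth function of compact support in $\mathbb R^3$. By the Cauchy-Schwarz inequality, the integral of $\Phi(X)$ against (\ref{iter}) has modulus at most $D(f_j)^{1/2}\sup|\nabla\Phi|$, which tends to zero. By (P1), $R_A(\Omega)>0$ and
\[
C_0=(1-\epsilon)\,C_1+\epsilon\,R_A(\Omega)^{-2}\,C_2 .
\]
Lemma 3 shows that $R_A(h_j)\to1$ along the subsequence. Using (\ref{mono}) and then (\ref{onofri}),
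\[
G(h)\le G(h_j)\le-(1-\epsilon)\ln R_A(h_j)\longrightarrow0 .
\]
Letting $\epsilon\to0$ gives $R_H\le R_L$.

Suppose that equality holds, and make one step of (\ref{iter}) with $\epsilon=0$. Inequality (\ref{mono}) is still valid, while $G(h_0)=0$ and $G(h_1)\le0$. So $f_0$ is constant and $\nu=\mu$. Integrating $X\cdot n$ gives $R_A^2/R_H=R_H$. Thus equality holds in (\ref{onofri}), and $h$ is round.\epf

The parameter $\epsilon$ is needed in this argument. A flat disc has $C_0$ proportional to $C_1$, so Lemma 3 fails for $b=0$.

\medskip
\noindent\textit{Proof of Theorem 1(b).} Minimize $J(\psi)=\langle\psi\rangle+D(\psi)/2$ over the closed convex set of functions $\psi\ge\sigma$ in the Sobolev space $H^1$. On this set $\langle\psi\rangle\ge\langle\sigma\rangle$, so $J$ is coercive and has a minimizer $\psi$. Variations by nonnegative functions show that $1-\Delta_0\psi$ is a nonnegative measure, of total mass $4\pi$.

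For $t>0$ the function $\psi_t=e^{t\Delta_0}\psi$ is smooth, and $1-\Delta_0\psi_t>0$ because the heat kernel is positive. Also $J(\psi_t)\le J(\psi)\le J(\sigma)$. Given $\epsilon>0$, we have $\psi_t\ge e^{t\Delta_0}\sigma\ge\sigma-\epsilon$ for small $t$. The metric $\hat h=e^{2(\psi_t+\epsilon)}g_0$ then has positive curvature and satisfies $\hat h\ge h$. By (\ref{paiva}) and part (a),
\[
\beta(h)\le\beta(\hat h)\le2\pi R_L(\hat h)\le2\pi e^{\epsilon}R_L(h).
\]
Now let $\epsilon\to0$.\epf

\section{Analytical results}

We first compare $R_L$ with the mass, for any $\Lambda$. Work in the frame where $M_B=M$. We keep the definition of $\mu$, which may be a signed measure when $\Lambda<0$, and put
\begin{gather*}
\xi=-\frac\Lambda3R_A^2,\qquad\delta=\ln\frac{R_L}{R_A},\\
\eta=\ln R_A-\langle\sigma\rangle,\qquad E=\int\sigma\,d\alpha-\ln R_A .
\end{gather*}
Here $\delta\ge0$ by (\ref{onofri}), and $\eta\ge0$ by Jensen's inequality. Also $E\ge0$, since $2E$ is the relative entropy of $\alpha$ with respect to the uniform measure. The definitions give
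\[
D(\sigma)=2(\delta+\eta)
\]
and
\[
\int\sigma\,d\mu=\langle\sigma\rangle+D(\sigma)=\ln R_A+2\delta+\eta .
\]
By (\ref{curv}), $\mu+\xi\alpha$ is a positive measure of total mass $1+\xi$. By (\ref{mass}), the integral of $e^\sigma$ against it is $2M$. Since $F(R_A)=(1+\xi)R_A$, Jensen's inequality yields
\begin{equation}
\ln\frac{2M}{F(R_A)}\ge\frac{2\delta+\eta+\xi E}{1+\xi}.
\label{master}
\end{equation}

The asymptotically flat case is now immediate.

\begin{theorem}
Let $\Lambda=0$. At every retarded time the past apparent horizon satisfies
\begin{equation}
\max\{\beta,\,4\pi M_{AH}\}\le\bar{\mathcal C}\le4\pi\sqrt{MM_{AH}}\le4\pi M ,
\label{main}
\end{equation}
and in every Bondi frame
\begin{equation}
\frac{M_B}{M_{AH}}\ge\Big(\frac{R_L}{R_A}\Big)^2\cosh\gamma\ge\frac{\bar{\mathcal C}^{\,2}}{\pi A}\cosh\gamma .
\label{gap}
\end{equation}
Each of the equalities $\beta=4\pi M$ and $\bar{\mathcal C}=4\pi\sqrt{MM_{AH}}$ holds exactly when the data at that time are those of a possibly boosted Schwarzschild black hole.
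\end{theorem}

\pf With $\xi=0$, (\ref{master}) gives $M/M_{AH}\ge(R_L/R_A)^2\ge1$. Together with Theorem 1(a), this is (\ref{gap}), and it also gives
\[
R_A\le R_H\le R_L\le2\sqrt{MM_{AH}}\le2M .
\]
Combining this with (\ref{paiva}) proves (\ref{main}).

Either equality forces $R_H=R_L$, so $\kappa$ is constant. Then $V$ is constant by (\ref{curv}), and $\lambda$ is constant by (\ref{pt}). Conversely, the Schwarzschild horizon is round of radius $2M$, and all the quantities in (\ref{main}) coincide.\epf

For a stationary solution (\ref{gap}) is an equality, and reduces to the relation $M_B/M_{AH}=\cosh\gamma$ of Ref.~\cite{ors}. At finite times it shows that the gap contains a second factor besides the kinetic one. That factor depends only on the shape of the horizon, and exceeds one unless the horizon is round. By Polyakov's formula \cite{ops} it has the spectral expression
\[
\Big(\frac{R_L}{R_A}\Big)^2=\Big(\frac{\det'\Delta_{\rm round}}{\det'\Delta_h}\Big)^3 ,
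\]
where the round sphere has the same area as $h$.

The exponent $2$ in the first inequality of (\ref{gap}) cannot be increased. Take $\sigma=\epsilon Y$, where $Y$ is a spherical harmonic of even degree $l\ge2$ with $\langle Y^2\rangle=1$, and put $L=l(l+1)$. Then $\mathbf P=0$, and up to $O(\epsilon^3)$
\[
\ln\frac{M}{M_{AH}}=\Big(L-\frac12\Big)\epsilon^2,\qquad\ln\frac{R_L}{R_A}=\Big(\frac L2-1\Big)\epsilon^2 .
\]
The ratio of the coefficients tends to $2$ as $l\to\infty$.

The average over directions in (\ref{main}) is also necessary. For $\sigma=-\epsilon P_2(\cos\theta)$ with small $\epsilon>0$, the equator is a plane section of length $2\pi e^{\epsilon/2}$, whereas $4\pi M=2\pi+O(\epsilon^2)$. A bound in every direction does hold with a larger constant. Indeed $\mathcal C(n)/8$ is the mean support function of the shadow, and projection does not increase $\langle p\rangle$ (compare Ref.~\cite{tod92}). Hence $\mathcal C(n)\le8R_H\le16\sqrt{MM_{AH}}$ for all $n$.

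We now restore the cosmological constant. For $\Lambda<0$, the condition in the next theorem says that the Schwarzschild-anti-de Sitter black hole of mass $M$ has radius at most $|\Lambda|^{-1/2}$. This is the branch of small black holes, up to the point of minimum temperature.

\begin{theorem}
The hoop inequality (\ref{hoop}) holds for every solution of (\ref{pt}) in each of the following cases:

(a) $\Lambda<0$ and $9|\Lambda|M^2\le4$;

(b) $\Lambda>0$ and $\Lambda A\le4\pi$.

\noindent In both cases the Penrose inequality $F(R_A)\le2M$ holds as well.
\end{theorem}

\pf By Theorem 1(b) and (\ref{onofri}), it is enough to show that $F(R)\le2M$ for all $0<R\le R_L$. Where $F>0$, put
\[
S(R)=\frac{d\ln F}{d\ln R}=\frac{1-\Lambda R^2}{1-\Lambda R^2/3}.
\]

(a) The function $F$ is increasing. With $R_*=|\Lambda|^{-1/2}$, the hypothesis reads $2M\le F(R_*)$. Inequality (\ref{master}) gives $F(R_A)\le2M$, which is the result of Ref.~\cite{bs}. So $R_A\le R_*$ and $\xi\le1/3$. Using (\ref{master}) again,
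\[
2M\ge F(R_A)\,(R_L/R_A)^{3/2}.
\]
Since $S\le3/2$ on $(0,R_*]$, we also have
\[
F(R)\le F(R_A)\,(R/R_A)^{3/2}\quad\text{for }R_A\le R\le R_* .
\]
If $R_L>R_*$, these two inequalities would give $F(R_*)<2M$, contrary to the hypothesis. Thus $R_L\le R_*$, and they give $F(R_L)\le2M$.

(b) Now $-1/3\le\xi<0$. Jensen's inequality, followed by (\ref{onofri}) for the metric $e^{4\sigma}g_0$, gives
\[
2E\le\ln\langle e^{4\sigma}\rangle-4\ln R_A\le4D(\sigma)-4\eta=4(2\delta+\eta).
\]
The numerator in (\ref{master}) is therefore at least $(1+2\xi)(2\delta+\eta)\ge(1+3\xi)\delta$. This means that
\[
\ln2M\ge\ln F(R_A)+S(R_A)\,\delta,\qquad S(R_A)\ge0 .
\]
Where $F>0$, $\ln F$ is concave in $\ln R$. So for $R\le R_L$, either $F(R)\le0$ or
\[
\ln F(R)\le\ln F(R_A)+S(R_A)\ln(R/R_A)\le\ln2M .
\]
This proves the claim.\epf

It remains to show that some restriction on the mass is necessary when $\Lambda<0$. For a large horizon the term $\langle e^{3\sigma}\rangle$ dominates (\ref{mass}). Narrow bumps add very little to this term, and they can be placed so that every hoop has to cross one when it is almost fully stretched.

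\begin{theorem}
Let $\Lambda<0$. For every sufficiently large $M$ there is a smooth RT spacetime whose initial data have $M_B=M$ and whose initial horizon violates (\ref{hoop}).
\end{theorem}

\pf Let $N=400$ and let $e_1,e_2,e_3$ be an orthonormal basis. Let $Z$ be the set of unit vectors along $\pm(Ne_i-ke_j)$, with $i\ne j$ and $k$ an integer, $|k|\le N$. It is symmetric under $z\mapsto-z$, and has $2Q\le24N$ points.

The great circles $\{c:c\cdot z=0\}$, for $z\in Z$, cut the sphere into open cells. Each cell is determined by the signs of the numbers $c\cdot z$. The circles contain the central projection of the grid of mesh $1/N$ on the faces of the cube $[-1,1]^3$. This projection decreases areas, so each cell has area at most $N^{-2}$.

Let $f$ be any smooth function with exactly two critical points. List its $2Q$ values on $Z$ in nondecreasing order, and let $t$ be the value in position $Q+1$. Then $\Gamma=\{f=t\}$ is a smooth closed curve through a point of $Z$. At most $Q-1$ points of $Z$ have $f>t$, and at most $Q$ have $f<t$.

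Suppose that $c$ lies in a cell and that $c\cdot x>0$ on $\Gamma$. On the hemisphere $c\cdot x\le0$ the function $f-t$ has a fixed sign. This hemisphere contains exactly $Q$ points of $Z$. So the sign is negative, and
\[
\{z\in Z:c\cdot z<0\}=\{z\in Z:f(z)<t\}.
\]
This determines the cell of $c$. Allowing for $c\mapsto-c$, the poles of the great circles that miss $\Gamma$ fill an area of at most $2N^{-2}$. Almost every other great circle meets $\Gamma$ at least twice. By Crofton's formula, the length of $\Gamma$ in the metric $g_0$ is
\[
\frac14\int\#\{x\in\Gamma:c\cdot x=0\}\,dA_0(c)\ge2\pi-N^{-2}.
\]

Choose a smooth even function $\rho$ with $1\le\rho\le2$, equal to $2$ within distance $N^{-2}$ of $Z$ and to $1$ beyond distance $2N^{-2}$. The curve $\Gamma$ contains an arc of round length $2N^{-2}$ on which $\rho=2$. Since $f$ was arbitrary, the Birkhoff invariant $\beta_1$ of $\rho^2g_0$ is at least $2\pi+N^{-2}$. Each disc of radius $2N^{-2}$ covers at most the fraction $N^{-4}$ of the sphere, and $\rho^3-1\le7$. Hence, for $N=400$,
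\begin{equation}
\langle\rho^3\rangle\le1+\frac{168}{N^3}<1+\frac3{2\pi N^2}\le\Big(\frac{\beta_1}{2\pi}\Big)^3 .
\label{bumps}
\end{equation}

For large $s$, the metric $h=s^2\rho^2g_0$ has $\kappa>\Lambda/3$, so it is the initial horizon of an RT spacetime. As $\rho$ is even, $\mathbf P=0$. By (\ref{mass}),
\[
2M=s\Big\langle\rho+\frac{|\nabla_0\rho|^2}{\rho}\Big\rangle+\frac{|\Lambda|}3s^3\langle\rho^3\rangle ,
\]
whereas
\[
F\Big(\frac\beta{2\pi}\Big)>\frac{|\Lambda|}3s^3\Big(\frac{\beta_1}{2\pi}\Big)^3 .
\]
By (\ref{bumps}), inequality (\ref{hoop}) fails for all large $s$. As $s$ grows, $M$ takes every sufficiently large value.\epf

\section{Final considerations}

We have shown that, in an asymptotically flat RT spacetime, the Bondi rest mass bounds the mean circumference of the past apparent horizon with the constant proposed by Thorne. The single chain (\ref{main}) contains the Penrose inequality and Gibbons' form of the hoop inequality for the Bondi mass. The mass gap found numerically in Ref.~\cite{ors} is the stationary case of (\ref{gap}), which holds for all data and all retarded times.

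There is no conflict with the counterexamples of Ref.~\cite{ms}, where a distorted horizon is given an exterior of mass arbitrarily close to $M_{AH}$. Every positively curved metric also occurs as an RT horizon. In that case, however, the exterior is determined by the horizon, and its mass must exceed $M_{AH}$ by at least the factor in (\ref{gap}).

Two questions remain open for $\Lambda<0$. Theorems 3 and 4 show that (\ref{hoop}) holds for all data up to a finite critical value of $|\Lambda|M^2$, which is at least $4/9$, but we have not determined that value. Also, the counterexamples concern the Birkhoff invariant. They do not decide whether the weaker inequality for the shortest closed geodesic, which follows from our results for small black holes, extends to large ones.

\end{document}
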